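# Indexability Fails for Multidimensional Kalman Filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor is shared among several linear Gaussian systems, each tracked by a Kalman filter. Whittle's index rule for this problem requires *indexability*: raising the price of measurements must never turn a decision to wait into a decision to measure. Indexability is known for scalar states, and whether it extends to vector states has been an open question. We show that it does not. It already fails in dimension two. When the discount factor is at least 0.62, it fails for *every* observable system of dimension five or more with a scalar sensor and a positive definite loss. We further show that it fails (1) in the standard planar model of radar tracking, (2) at a covariance that an optimal schedule revisits forever, and (3) in continuous time.

## 1. Introduction

We consider an observer who follows several evolving states and can measure only a few of them at a time. Each state has linear dynamics with Gaussian shocks, and the observer suffers a quadratic loss from her estimation errors. Problems of this kind are common:

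- A radar follows many aircraft and points its beam at one of them in each period.
- A controller monitors many plants over a channel that carries few messages.
- A city follows parking occupancy on many streets with a small number of cameras.

The leading approach is due to Whittle (1988). It puts a price on measurements and studies each system separately. The *index* of a system is the price at which the observer is indifferent between measuring now and waiting, and the sensor goes to the system with the highest index. This makes sense only if waiting, once optimal, stays optimal at all higher prices. That property is called indexability.

For scalar states, indexability was established by Le Ny, Feron and Dahleh (2011) in continuous time and by Dance and Silander (2019) in discrete time. Most applications have vector states, since even the simplest moving target has a position and a velocity. Dance and Silander (2015) posed the multidimensional case as an open question, and Hao et al. (2023) identify it as an obstacle to index policies in radar scheduling.

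We answer the question in the negative. Theorem 1 gives a two-dimensional system, a covariance and two prices such that waiting is strictly optimal at the low price and measuring is strictly optimal at the high price. Theorem 2 shows that this is the rule rather than the exception. For every discount factor above $1/2$, *no* observable system of sufficiently high dimension with a scalar sensor and a positive definite loss is indexable. The threshold $1/2$ is sharp, and dimension five suffices once the discount factor exceeds $(\sqrt5-1)/2$.

The intuition is that an early measurement can be a cheap and partial substitute for a *bundle* of later ones. At a low price the observer intends to buy the bundle, which makes the early measurement redundant. At a high price she gives up the bundle and buys the substitute. Her total demand for measurements falls with the price, while her demand for today's measurement rises.

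We then examine three settings in which one might hope to recover indexability.

**Application 1: Radar Tracking.** The nearly constant velocity model has far more structure than a general linear system. We show that in the plane it is nevertheless not indexable for patient observers, whatever the noise covariances and the positive definite loss.

**Application 2: Recurrent Covariances.** Our main constructions use large initial uncertainty, so the failure might seem confined to an initial transient. We give a stable system in which it occurs at a covariance that the optimal schedule reaches every third period.

**Application 3: Continuous Time.** When attention is divisible, the observer's problem is convex. Indexability still fails, in a stable two-dimensional system consisting of a signal and a sensor drift.

### 1.1 Related Literature

La Scala and Moran (2006) formulated multi-target tracking as a restless bandit problem. Dance and Silander (2015) proved scalar indexability under an assumption on the optimal policy, and Dance and Silander (2019) removed that assumption using the verification theorem of Niño-Mora (2020). For vector states, Le Ny, Feron and Dahleh (2011) construct asymptotically optimal periodic schedules in continuous time without using an index. Hao et al. (2023) propose a heuristic index and note that indexability is unknown even with a single model of target dynamics. We know of no earlier proof or disproof for vector states.

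Restless bandits that are not indexable have been known since Whittle (1988). Sufficient conditions for indexability, including a small discount factor, are given by Akbarzadeh and Mahajan (2022). In our setting the transitions cannot be designed freely, because they must come from a Riccati recursion. In Theorem 2 and Proposition 1 the system itself is given, and only the covariance and the prices are chosen.

Two ingredients of our argument are familiar. The first is that Gaussian measurements can be complements, as with suppressor variables in regression (Das and Kempe, 2008); see Jawaid and Smith (2015) for Kalman filtering. The second is that a Gaussian source can be an inferior good. Liang, Mu and Syrgkanis (2022) show, for a fixed unknown state, that the optimal attention to a source can fall as the attention budget grows.

## 2. Model

A state $x_t\in\mathbb R^n$ and a potential reading $y_t\in\mathbb R^p$ evolve at dates $t=0,1,\dots$ according to
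$$x_{t+1}=Ax_t+w_t,\qquad y_t=Cx_t+v_t .$$
The variables $x_0\sim\mathcal N(0,\Sigma)$, $w_t\sim\mathcal N(0,W)$ and $v_t\sim\mathcal N(0,R)$ are independent, with $W\succeq0$ and $R\succ0$. Errors are weighted by a matrix $T\succeq 0$. We call $(A,C,W,R,T)$ a *project*, and maintain the following assumption.

**Assumption 1.** The pair $(A,C)$ is detectable.

Posterior covariances do not depend on the values of the readings. So the observer simply chooses a *schedule* $S\subseteq\{0,1,\dots\}$ of dates at which to read. Let $P_t^S$ be the covariance of $x_t$ given the readings at dates in $S\cap[0,t]$. With discount factor $\beta\in(0,1)$ and price $\lambda$ per reading, her cost is
$$J(\Sigma,\lambda,S)=\sum_{t\ge0}\beta^t\operatorname{tr}(TP_t^S)+\lambda|S|_\beta,\qquad |S|_\beta:=\sum_{t\in S}\beta^t .$$
Let $Q^1(\Sigma,\lambda)$ be the infimum of $J$ over schedules with $0\in S$, and let $Q^0(\Sigma,\lambda)$ be the infimum over schedules with $0\notin S$. Both are finite by Assumption 1.

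**Definition 1.** A project is *indexable* if the set $\{\Sigma\succ0: Q^0(\Sigma,\lambda)\le Q^1(\Sigma,\lambda)\}$ grows with $\lambda$.

**Definition 2.** A project has a *reversal* at $\Sigma$ if there are prices $0<\lambda_1<\lambda_2$ such that
$$Q^0(\Sigma,\lambda_1)<Q^1(\Sigma,\lambda_1)\qquad\text{and}\qquad Q^1(\Sigma,\lambda_2)<Q^0(\Sigma,\lambda_2).$$

Definitions of indexability in the literature differ in how they treat ties. A reversal at some $\Sigma\succ0$ involves no ties, so it rules out indexability under each of these conventions.

*Remark 1.* Some authors take the previous period's posterior covariance $P$ as the state, so that $\Sigma=APA'+W$. When $A$ is invertible, the covariances we construct in discrete time have this form with $P\succ0$.

## 3. Main Results

Section 3.1 gives a counterexample in the smallest possible dimension. Section 3.2 treats arbitrary systems. The theorems are explained in Section 4 and proved in the appendix.

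### 3.1 Two Dimensions

**Theorem 1.** *Suppose $\beta^2+\beta^3>1$, which holds for all $\beta\ge0.76$. Let $C=(1,1)$. There are diagonal $2\times2$ matrices $A$ and $T\succ0$, with $(A,C)$ observable, such that for all $W$ and $R$ the project has a reversal at some $\Sigma\succ0$. In particular, it is not indexable.*

In the example, the observer does well at the low price by skipping date 0 and reading at dates 1 and 2. At the high price she does better by reading at date 0 and then waiting until date 4.

### 3.2 Arbitrary Systems

For $\beta>1/2$, let $m=m(\beta)$ be the smallest integer such that
$$\beta+\beta^2+\dots+\beta^m>1 .$$
Thus $m$ is the number of consecutive later readings needed to cost more than one reading today. We always have $m\ge2$, with equality when $\beta>(\sqrt5-1)/2$.

**Assumption 2.** The rows of $C,CA,\dots,CA^{m+2}$ are linearly independent.

**Theorem 2.** *Suppose $\beta>1/2$, $T\succ0$ and Assumption 2 holds. Then for all $W$ and $R$ the project has a reversal at some $\Sigma\succ0$.*

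The theorem places no restriction on stability or on the size of the noise. For a scalar sensor, Assumption 2 follows from observability and $n\ge m+3$. This gives a clean statement.

**Corollary 1.** *If $\beta>(\sqrt5-1)/2$, then no observable project with $p=1$, $T\succ0$ and $n\ge5$ is indexable.*

One might hope to replace Whittle's index by another. The next result shows that no index can be exactly optimal, even when one sensor is shared between just two projects.

**Corollary 2.** *There is no way to assign a number to every project and covariance so that, in every two-project problem, it is optimal to read a project with the highest number.*

*Proof.* Here and in the statement, fix any $\beta>1/2$. Take a project with a reversal at $\Sigma$ and prices $\lambda_1<\lambda_2$. Let $B_\lambda$ be the scalar project with $A=0$, $C=W=R=1$, $T=2\lambda$ and prior variance 1. Reading $B_\lambda$ lowers the current loss by $\lambda$ and has no later effect. So sharing one sensor with $B_\lambda$ is the same as facing the price $\lambda$. Optimality therefore requires ranking $\Sigma$ strictly above $B_{\lambda_2}$, $B_{\lambda_2}$ strictly above $B_{\lambda_1}$, and $B_{\lambda_1}$ strictly above $\Sigma$. This is impossible. ∎

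## 4. Explanation of Results

### 4.1 Discounted Demand

Reading today implies $|S|_\beta\ge1$, while waiting implies $|S|_\beta\le\beta/(1-\beta)$. Raising the price by $\Delta$ therefore raises $Q^1$ by at least $\Delta$ and raises $Q^0$ by at most $\Delta\beta/(1-\beta)$. If $\beta\le1/2$, then $Q^1-Q^0$ is nondecreasing in $\lambda$ and every project is indexable. This standard observation shows that the threshold in Theorem 2 cannot be lowered.

It also shows what a counterexample needs. Skipping today's reading must trigger later readings whose discounted number exceeds one. Today's reading must substitute for several others at once.

### 4.2 Large Priors

When the prior is diffuse, the noise in the dynamics and in the readings is comparatively negligible. Define the *noiseless project* by setting $W=0$ and $R=0$, and denote its posterior covariances, costs and values by $\bar P_t^S$, $\bar J$ and $\bar Q^a$.

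**Lemma 1 (Noiseless Limit).** *For all $\Sigma\succeq0$, $\lambda>0$ and $a\in\{0,1\}$,*
$$\lim_{M\to\infty}M^{-1}Q^a(M\Sigma+W+I,\;M\lambda)=\bar Q^a(\Sigma,\lambda).$$
*Hence a reversal of the noiseless project, even at a singular $\Sigma$, yields a reversal of the original project at a positive definite covariance.*

In the noiseless project, each reading reveals linear functions of $x_0$ exactly. The problem becomes one of choosing which linear equations to buy, and when.

### 4.3 Building a Reversal

Consider Theorem 2 with $m=2$. Assumption 2 lets us prescribe the first five readings freely through the choice of prior. We take independent standard normal variables $\omega,\eta,\xi$ and arrange for the readings to reveal the following quantities.

| Date | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| Reading | $\xi$ | $\eta$ | $\xi+\eta$ | $\omega+\xi$ | $\omega$ |

The three variables enter the state at very different scales. Ignorance of $\omega$ is very costly, ignorance of $\eta$ is moderately costly, and ignorance of $\xi$ is almost harmless.

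At both prices the observer wants to know $\omega$ as early as possible, which is date 3. For this she needs $\xi$. She can get it from date 0 alone, or from dates 1 and 2 together.

At the high price she does not care about $\eta$, so she compares $1$ with $\beta+\beta^2$ and reads at date 0. At the low price she reads at date 1 anyway, to learn $\eta$. She then compares $1$ with $\beta^2$ and skips date 0.

## 5. Applications

### 5.1 Application 1: Radar Tracking

A target has position and velocity in $\mathbb R^d$, and the radar reads its position. Measuring time in sampling periods, the nearly constant velocity model (Bar-Shalom, Li and Kirubarajan, 2001) has
$$A=\begin{pmatrix}I_d&I_d\\0&I_d\end{pmatrix},\qquad C=\begin{pmatrix}I_d&0\end{pmatrix}.$$
Two noiseless readings determine the state, so Assumption 2 fails and a separate argument is required.

**Proposition 1.** *Let $d\ge2$ and $T\succ0$. There is $\beta_0<1$ such that, for all $\beta\in(\beta_0,1)$ and all $W$ and $R$, the nearly constant velocity project has a reversal at some $\Sigma\succ0$.*

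This covers the usual loss, the trace of the error covariance. In the construction, the target is believed to be heading toward a waypoint along one axis, while uncertainty along a second axis grows quickly.

The observer needs two readings. An early first reading is more informative about velocity along the first axis, so it lets her postpone the second. At a high price this postponement is worth more than the saving from delaying the first reading, and she measures at once.

### 5.2 Application 2: Recurrent Covariances

Our results so far leave open whether indexability might hold on the covariances that arise in long-run operation. The next example shows that it need not.

For each lag $d\in\{1,2,5\}$, let $(\xi^d_t)$ be an independent sequence of standard normal variables. The state at date $t$ consists of $\xi^d_t,\dots,\xi^d_{t-d}$ for the three lags, so $n=11$ and $A$ is nilpotent. A reading reports $\xi^d_t$ and $\xi^d_{t-d}$ for each $d$, with $R=I$. The loss is $3c_d$ times the posterior variance of $\xi^d_{t-d}$, summed over $d$, where $(c_1,c_2,c_5)=(6,1,6)$.

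The covariance depends only on which of the last five dates were read. Let $\Sigma^*$ be the covariance when the only such reading was three periods ago.

**Proposition 2.** *For every $\beta\ge0.9$, this project has a reversal at $\Sigma^*$, with*
$$Q^1-Q^0>\tfrac13\ \text{ at }\lambda_1,\qquad Q^0-Q^1\ge\tfrac16\ \text{ at }\lambda_2 .$$
*At $\lambda_2$, the unique optimal schedule from $\Sigma^*$ returns to $\Sigma^*$ every third period.*

At the high price the observer reads every third period. At the low price she prefers to read every second period, and waiting is the best way to move to that rhythm. The two margins do not vanish as $\beta\to1$.

### 5.3 Application 3: Continuous Time

We now turn to the model of Le Ny, Feron and Dahleh (2011). A signal $\omega_t$ and a sensor drift $\theta_t$ follow
$$d\omega_t=-\omega_t\,dt+dw^1_t,\qquad d\theta_t=-\kappa\theta_t\,dt+dw_t^2,$$
where $(w^1,w^2)$ is a Brownian motion with covariance $W\succeq0$. The observer chooses an attention path $a_t\in[0,1]$ and sees
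$$dY_t=a_t(\omega_t+\theta_t)\,dt+\sqrt{a_t}\,dZ_t,$$
where $Z$ is an independent Brownian motion. Let $B_u(a)$ be the resulting reduction in the variance of $\omega_u$ at time $u$. She maximizes
$$N_\lambda(a)=\int_0^\infty e^{-ru}\big(B_u(a)-\lambda a_u\big)\,du .$$
We allow $r=0$, in which case paths are required to have finite total attention. Then $N_\lambda$ is the total saving relative to never measuring.

**Proposition 3.** *Let $r\ge0$, $\kappa>1+r$ and $W\succeq0$. There are a prior covariance $\Sigma\succ0$, prices $0<\lambda_1<\lambda_2$ and a time $t_0>0$ with the following property. Every optimal path at $\lambda_1$ equals $0$ almost everywhere on $[0,t_0]$, and every optimal path at $\lambda_2$ equals $1$ almost everywhere on $[0,t_0]$.*

Here the drift is initially very uncertain but decays quickly. It hardly affects the value of a brief glance, while it limits the value of a longer look. An observer facing a high price takes a glance immediately. An observer facing a lower price wants a longer look, and first lets the drift decay.

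## 6. Discussion

Indexability of Kalman filter bandits does not extend from scalar to vector states. It fails in dimension two, in the standard planar tracking model, and for all high-dimensional observable systems with a scalar sensor and positive definite loss once $\beta>1/2$. We close with three qualifications.

**Low Dimensions.** Theorem 1 provides one family of two-dimensional counterexamples, but does not classify systems of dimension two, three or four. In particular, we do not know whether the constant velocity model on a line ($d=1$) is indexable.

**Reachability.** The covariances in Theorems 1 and 2 and Proposition 1 are large and specially structured. Proposition 2 rules out a general positive result on recurrent covariances. Such a result may still hold for particular models.

**Heuristics.** Corollary 2 concerns exact optimality. Our results do not say that heuristic indices perform badly in practice. They say that a guarantee for those indices cannot rest on indexability over all covariances.

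---

## Appendix A. Preliminaries: Proof of Lemma 1

Put $\varepsilon=1/M\le1$ and divide all variables by $\sqrt M$. Then $M^{-1}J(M\Sigma+W+I,M\lambda,S)$ is the cost at price $\lambda$ in a model with initial covariance $\Sigma+\varepsilon(W+I)$ and noise covariances $\varepsilon W$ and $\varepsilon R$. Denote its posterior covariances by $P_t^{S,\varepsilon}$.

This model is the noiseless one plus independent perturbations of the initial state, the dynamics and the readings. Revealing these perturbations can only lower the posterior covariance, and it returns the noiseless model. The same reasoning compares $\varepsilon$ with $1$. Thus
$$\bar P_t^S\preceq P_t^{S,\varepsilon}\preceq P_t^{S,1}.$$
The first inequality shows that $M^{-1}Q^a(M\Sigma+W+I,M\lambda)\ge\bar Q^a(\Sigma,\lambda)$.

For the converse, apply the optimal linear estimator of the noiseless model to the noisy readings. Its error covariance is $\bar P_t^S+O(\varepsilon)$, so $P_t^{S,\varepsilon}\to\bar P_t^S$ for each $t$.

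Given $S$ and $N\ge1$, let $S_N=S\cup\{N,N+1,\dots\}$. This schedule takes the same action as $S$ at date 0. By detectability, there is a matrix $L$ such that $A-LC$ is stable. Using the observer with gain $L$ from date $N$ onward shows that $P_t^{S_N,1}$ is bounded in $t$. Dominated convergence gives
$$\lim_{M\to\infty}M^{-1}J(M\Sigma+W+I,M\lambda,S_N)=\bar J(\Sigma,\lambda,S_N)\le\bar J(\Sigma,\lambda,S)+\frac{\lambda\beta^N}{1-\beta}.$$
Letting $N\to\infty$ and minimizing over $S$ proves the lemma. ∎

## Appendix B. Proof of Theorem 1

By Lemma 1, it suffices to consider the noiseless project. We use the inequalities
$$1+\beta^4<\beta+\beta^2<1+\beta^3. \tag{1}$$
They hold because the two gaps equal $(1-\beta)(\beta^2+\beta^3-1)$ and $(1-\beta)^2(1+\beta)$.

For large $G$, set
$$\rho=\sqrt{G/\beta},\qquad \nu=G^{-3/2},\qquad A=\operatorname{diag}(\rho,\ \rho/\sqrt\nu).$$
Let $x_0=(\omega,\theta)$ have independent coordinates with variances $1$ and $\nu$. For now take $T=\operatorname{diag}(1,0)$. The discounted loss at date $t$ is then $G^t$ times the posterior variance of $\omega$.

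The reading at date $s$ reveals $\omega+\nu^{-s/2}\theta$. Any two readings determine the state. A single reading at date $s$ leaves $\omega$ with variance $\nu^{1-s}/(1+\nu^{1-s})$. This lies in $[\nu/2,\nu]$ if $s=0$, and is at least $1/2$ if $s\ge1$.

**Low price.** Let $\lambda_1=G^{5/4}$. The schedule $\{1,2\}$ gives
$$\bar Q^0\le\lambda_1(\beta+\beta^2)+1+G .$$
A schedule containing 0 either has a second reading by date 3, or incurs a discounted loss of at least $G^3\nu/2$ at date 3. So
$$\bar Q^1\ge\min\{\lambda_1(1+\beta^3),\ G^{3/2}/2\}.$$
By (1), $\bar Q^0<\bar Q^1$ for large $G$.

**High price.** Let $\lambda_2=G^{7/4}$. The schedule $\{0,4\}$ gives
$$\bar Q^1\le\lambda_2(1+\beta^4)+4G^{3/2}.$$
A schedule omitting 0 either contains both 1 and 2, or incurs a discounted loss of at least $G^2/2$ at date 2. So
$$\bar Q^0\ge\min\{\lambda_2(\beta+\beta^2),\ G^2/2\}.$$
By (1), $\bar Q^1<\bar Q^0$ for large $G$.

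Fix such a $G$ and replace $T$ by $\operatorname{diag}(1,\varepsilon)$. Both lower bounds remain valid. The schedules $\{1,2\}$ and $\{0,4\}$ incur no loss from date 4 onward, so their costs rise by $O(\varepsilon)$. The reversal therefore survives for small $\varepsilon>0$. ∎

## Appendix C. Proof of Theorem 2

Again we work with the noiseless project.

### C.1 The Prior

Fix a nonzero $u\in\mathbb R^p$. By Assumption 2, there are vectors $e_0,\dots,e_{m+2}$ such that
$$CA^te_j=\mathbf 1\{t=j\}\,u\qquad\text{for }0\le t,j\le m+2 .$$
Let $\xi,\eta_1,\dots,\eta_{m-1},\omega$ be independent standard normal variables. For $\delta\in(0,1)$, define
$$x_0=\delta^2\xi\,(e_0+e_m+e_{m+1})+\sum_{j=1}^{m-1}\eta_j\,(\delta e_j+\delta^2e_m)+\omega\,(\delta^2e_{m+1}+e_{m+2}).$$
Up to nonzero factors, the readings at dates $0,\dots,m+1$ are
$$\xi,\quad \eta_1,\ \dots,\ \eta_{m-1},\quad \xi+\eta_1+\dots+\eta_{m-1},\quad \omega+\xi .$$
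Hence $\omega$ is known at date $m+1$ if and only if $m+1\in S$ and, in addition, either $0\in S$ or $\{1,\dots,m\}\subseteq S$.

### C.2 Removing the Unavoidable Loss

Say that $\xi$ *enters* at date 0, $\eta_j$ at date $j$, and $\omega$ at date $m+1$. Write $x_t=z_t+\tilde z_t$, where $\tilde z_t$ is the contribution of the variables that have not entered by date $t$.

The vector $\tilde z_t$ is independent of $z_t$ and of all readings up to date $t$. It vanishes for $t>m$. The total discounted loss is therefore a constant $K$, which does not depend on the schedule, plus the *excess loss*
$$E(S)=\sum_{t\ge0}\beta^t\operatorname{tr}\big(T\operatorname{Cov}(z_t\mid y_s,\ s\in S,\ s\le t)\big).$$

Since $T\succ0$, there is $c>0$, independent of $\delta$ and $S$, for which the following two statements hold.

**(a)** *If $j\notin S$ for some $1\le j\le m-1$, then $E(S)\ge c\delta^2$.* Indeed, $Cz_j=\delta\eta_ju$, and $\eta_j$ is independent of the earlier readings.

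**(b)** *If $\omega$ is not known at date $m+1$, then $E(S)\ge c$.* Indeed, $CAz_{m+1}=\omega u$. The posterior variance of $\omega$ at that date takes finitely many values, none of which depends on $\delta$.

### C.3 The High Price

Let $\lambda_2=\delta$. By (b), a schedule omitting 0 either has excess loss at least $c$ or contains $1,\dots,m+1$. So
$$\bar Q^0-K\ge\min\{c,\ \delta(\beta+\dots+\beta^{m+1})\}.$$
Choose $N>m+1$ such that $1+\beta^N/(1-\beta)<\beta+\dots+\beta^m$, and consider
$$S=\{0,m+1\}\cup\{N,N+1,\dots\}.$$
Under this schedule, $\xi$ and $\omega$ are known from the dates at which they enter. The remaining error comes from the $\eta_j$, whose contribution to $x_0$ has covariance $O(\delta^2)$. Using the stable observer of Appendix A from date $N$ onward, the error covariance of $z_t$ is $O(\delta^2)$ uniformly in $t$. Thus
$$\bar Q^1-K\le\delta\Big(1+\beta^{m+1}+\frac{\beta^N}{1-\beta}\Big)+O(\delta^2).$$
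For small $\delta$, this gives $\bar Q^1<\bar Q^0$.

### C.4 The Low Price

Let $\lambda_1=\delta^3$. By (a) and (b), a schedule containing 0 either has excess loss at least $c\delta^2$ or also contains $1,\dots,m-1$ and $m+1$. So
$$\bar Q^1-K\ge\min\{c\delta^2,\ \delta^3(1+\beta+\dots+\beta^{m-1}+\beta^{m+1})\}.$$
Under the schedule $\{1,\dots,m+1\}$, every variable other than $\xi$ is known from the date at which it enters, and $\xi$ is known from date $m$. Since $\xi$ has a coefficient of order $\delta^2$,
$$\bar Q^0-K\le\delta^3(\beta+\dots+\beta^{m+1})+O(\delta^4).$$
Because $\beta^m<1$, we obtain $\bar Q^0<\bar Q^1$ for small $\delta$. As $\lambda_1<\lambda_2$, this is a reversal, and Lemma 1 completes the proof. ∎

## Appendix D. Proof of Proposition 1

### D.1 The Prior

We use the noiseless project. Take linearly independent $u_1,u_2\in\mathbb R^d$. After rescaling $u_i$, the loss from a position error $\alpha u_i$ and a velocity error $\gamma u_i$ is $\alpha^2+2b_i\alpha\gamma+c_i\gamma^2$. Since $T\succ0$, the quadratic $h_i(j)=j^2+2b_ij+c_i$ is positive for all real $j$.

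Fix a large $\tau$. Let $\xi,V_1,V_2$ be independent centered normal variables with variances $1$, $\tau^{-2}$ and $1/h_2(1)$. Let the position at date $t$ be
$$\big(\xi+(t-\tau)V_1\big)u_1+(t+1)V_2\,u_2 ,$$
so that the velocity is $V_1u_1+V_2u_2$. The two axes are independent and each reading reveals both coordinates, so their expected losses add.

Before the first reading, the loss at date $t$ is $L(t)+\ell(t)$, where
$$L(t)=1+\frac{h_1(t-\tau)}{\tau^2},\qquad \ell(t)=\frac{h_2(t+1)}{h_2(1)} .$$
A first reading at date $s$ reveals $V_2$ and leaves $V_1$ with variance $z_s^{-2}$, where
$$z_s=\sqrt{\tau^2+(\tau-s)^2}.$$
The loss $j$ periods later is then $h_1(j)/z_s^2$. A second reading reveals the whole state, so further readings are wasteful.

### D.2 Optimizing the Second Reading

Write $\lambda=\mu/(1-\beta)$, so that $\lambda\beta^s=\lambda-\mu\sum_{k<s}\beta^k$. The cost of reading at dates $s<t\le\infty$ is
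$$2\lambda+\sum_{k<s}\beta^k\big(L(k)+\ell(k)-2\mu\big)-\beta^s\sum_{j<t-s}\beta^j\Big(\mu-\frac{h_1(j)}{z_s^2}\Big).$$
We will use $\mu\in\{8,18\}$. Since $z_s\ge\tau$ and $h_1$ is convex, for large $\tau$ the terms of the last sum are positive exactly on an initial segment of values of $j$. Minimizing over $t$ therefore gives $2\lambda+F(s)$, where
$$F(s)=\sum_{k<s}\beta^k\big(L(k)+\ell(k)-2\mu\big)-\beta^s\Phi_\beta(z_s),\qquad \Phi_\beta(z)=\sum_{j\ge0}\beta^j\Big(\mu-\frac{h_1(j)}{z^2}\Big)_+ .$$
Never reading costs $2\lambda+\lim_{s\to\infty}F(s)$. Hence
$$\bar Q^1=2\lambda+F(0),\qquad \bar Q^0=2\lambda+\inf_{s\ge1}F(s).$$
Moreover, $F(s+1)-F(s)=\beta^sD(s)$, where
$$D(s)=L(s)+\ell(s)-2\mu+\Phi_\beta(z_s)-\beta\Phi_\beta(z_{s+1}).$$
It suffices to show that $D(0)<0$ when $\mu=8$, and that $D(s)>0$ for all $s$ when $\mu=18$.

### D.3 Signing the Increments

For each $z$, the sum defining $\Phi_\beta(z)$ has finitely many nonzero terms, so it also makes sense at $\beta=1$. The function $\Phi_1$ is locally Lipschitz, and its almost-everywhere derivative satisfies
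$$\Phi_1'(z)=\frac2{z^3}\sum_{j:\,h_1(j)<\mu z^2}h_1(j)\ \longrightarrow\ \frac23\mu^{3/2}\qquad\text{as }z\to\infty. \tag{2}$$
Every summand of $\Phi_\beta$ is nondecreasing in $z$, so $|\Phi_\beta(z)-\Phi_\beta(z')|\le|\Phi_1(z)-\Phi_1(z')|$. Also $\Phi_\beta\ge0$, $z_s\ge\tau$ and $|z_{s+1}-z_s|\le1$. For large $\tau$, it follows from (2) that
$$D(s)\ge\ell(s)-2\mu-\mu^{3/2}\qquad\text{for all }s\text{ and }\beta .$$
Since $\ell(s)\to\infty$, there is $s_0$, independent of $\beta$ and of large $\tau$, such that $D(s)>0$ for all $s\ge s_0$.

For fixed $s$, we have $L(s)\to2$ and $z_s-z_{s+1}\to1/\sqrt2$ as $\tau\to\infty$. So (2) gives
$$\lim_{\tau\to\infty}\ \lim_{\beta\to1}D(s)=2+\ell(s)-2\mu+\frac{\sqrt2}{3}\mu^{3/2}.$$
For $\mu=18$, the limit is $2+\ell(s)>0$. For $\mu=8$ and $s=0$, it is $3-16+\frac{32}3=-\frac73<0$.

Only the finitely many dates $s<s_0$ need this limit. We may therefore fix $\tau$ large and then choose $\beta_0$ so that the required signs hold for all $\beta\in(\beta_0,1)$. This gives a reversal with $\lambda_1=8/(1-\beta)$ and $\lambda_2=18/(1-\beta)$, and Lemma 1 applies. ∎

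## Appendix E. Proof of Proposition 2

Let $a_t=1$ if date $t$ is read and $a_t=0$ otherwise. At date $t$, the posterior variance of $\xi^d_{t-d}$ is
$$\frac1{1+a_t+a_{t-d}}=1-\frac{a_t+a_{t-d}}2+\frac{a_ta_{t-d}}3 .$$
Put $b=\frac32\sum_dc_d(1+\beta^d)>19$ and $\mu=b-\lambda$. Up to a constant, the cost is the negative of the reward
$$\sum_{t\ge0}\beta^ta_t\,\big(\mu-6a_{t-1}-a_{t-2}-6a_{t-5}\big).$$
At $\Sigma^*$ we have $a_{-3}=1$ and $a_{-1}=a_{-2}=a_{-4}=a_{-5}=0$. Deleting the readings whose reward is negative strictly improves a schedule, and does not change its action at date 0.

**High price.** Let $\mu=1/2$. Any reading that incurs a penalty has negative reward, so we may restrict attention to schedules whose gaps are all at least 3. The schedule $\{0,3,6,\dots\}$ incurs no penalty and places every reading as early as possible. It is thus uniquely optimal, with reward $\mu/(1-\beta^3)$. A schedule omitting 0 earns at most $\beta\mu/(1-\beta^3)$. The difference is $\mu/(1+\beta+\beta^2)\ge1/6$.

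**Low price.** Let $\mu=5$. We may restrict attention to schedules in which no two readings, including the one at date $-3$, are at distance 1 or 5. A reading then earns 4 after a gap of 2, and earns 5 after a longer gap.

Let $U=4\beta^2/(1-\beta^2)$. Then $U=\beta^2(4+U)$. Also $U\ge\beta^3(5+U)$, because this is equivalent to $\beta(5-\beta^2)\le4$. So $U$ bounds the discounted reward from all readings after any given one. Including the given reading, the bound is
$$Y=5+U=\frac{5-\beta^2}{1-\beta^2}.$$
The schedule $\{1,3,5,\dots\}$ is admissible and earns $\beta Y$.

A reading at date 0 follows a gap of 3. A gap of 3 cannot be followed by a gap of 2, so the next gap is either 3 or at least 4. The best reward $X$ from a reading that follows a gap of 3 therefore satisfies $X\le5+\max\{\beta^3X,\beta^4Y\}$. Hence
$$X\le\max\Big\{\frac5{1-\beta^3},\ 5+\beta^4Y\Big\}.$$
Define
$$\Delta=\beta(1-\beta^3)Y-5=\beta(5-\beta^2)\Big(1+\frac{\beta^2}{1+\beta}\Big)-5 .$$
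This is increasing on $[0,1]$ and exceeds $1/3$ at $\beta=0.9$. The reward $\beta Y$ exceeds the two bounds on $X$ by $\Delta/(1-\beta^3)$ and $\Delta$ respectively. So waiting is better by more than $1/3$.

The two prices are $\lambda_1=b-5$ and $\lambda_2=b-1/2$. ∎

## Appendix F. Proof of Proposition 3

### F.1 First-Order Conditions

Let $y_t=\omega_t+\theta_t$, $k(t,s)=\operatorname{Cov}(y_t,y_s)$ and $\gamma(t)=\operatorname{Cov}(\omega_t,y_t)$. For $t\le u$, let $\varphi_u(t)$ be the covariance of $\omega_u$ and $y_t$ conditional on the observations up to time $u$. The normal equations of linear estimation are
$$\varphi_u(t)=e^{-(u-t)}\gamma(t)-\int_0^uk(t,s)\,\varphi_u(s)\,a_s\,ds. \tag{3}$$
We also have
$$B_u(a)=\min_X\Big\{\operatorname{Var}(\omega_u-X)+\int_0^ua_t\operatorname{Cov}(X,y_t)^2\,dt\Big\},$$
where $X$ ranges over the Gaussian space generated by the state process. Indeed, by (3) the minimizer is $X=\omega_u-\int_0^u a_t\varphi_u(t)y_t\,dt$. It satisfies $\operatorname{Cov}(X,y_t)=\varphi_u(t)$, and the minimum equals the variance of the estimator $\int_0^u\varphi_u(t)\,dY_t$.

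So $B_u$ is a minimum of affine functions of $a$. It follows that $N_\lambda$ is concave, with gradient $e^{-rt}(g_a(t)-\lambda)$, where
$$g_a(t)=\int_t^\infty e^{-r(u-t)}\varphi_u(t)^2\,du .$$
Consequently, a path $a$ is optimal if, almost everywhere,
$$a_t=1\ \text{ where }g_a(t)>\lambda,\qquad a_t=0\ \text{ where }g_a(t)<\lambda. \tag{4}$$
By the tangent inequality at $a$, every other optimal path then obeys (4) with the same function $g_a$. For the zero path, $g_0(t)=\gamma(t)^2/(2+r)$.

### F.2 The Prior

Let $\gamma_\infty=W_{11}/2+W_{12}/(1+\kappa)$, and fix $H>0$ with $H(\kappa-1)>2|\gamma_\infty|$. For $\eta\in[0,1]$ and large $N$, set
$$\Sigma_{11}=\frac{W_{11}}2+H(1+\kappa)+\eta,\qquad \Sigma_{12}=\frac{W_{12}}{1+\kappa}-2H,\qquad \Sigma_{22}=N .$$
Then $\Sigma\succ0$ and
$$\gamma(t)=\gamma_\infty+H\big((1+\kappa)e^{-2t}-2e^{-(1+\kappa)t}\big)+\eta e^{-2t}.$$
This function decreases strictly from $\gamma(0)>|\gamma_\infty|$ to $\gamma_\infty$, and $\gamma'(0)=-2\eta$. Thus $g_0$ is maximized at 0. For each $\tau>0$, it is bounded away from its maximum on $[\tau,\infty)$, uniformly in $\eta$.

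On a fixed interval to the right of 0,
$$-L(\eta+t)\le g_0'(t)\le-c_0\eta, \tag{5}$$
where $L,c_0>0$ do not depend on $N$ or $\eta$. Finally,
$$k(t,s)=Ne^{-\kappa(t+s)}+k_0(t,s),$$
where $k_0$ is bounded and Lipschitz, uniformly in $N$ and $\eta$.

### F.3 The Effect of a Short Observation

**Lemma 2.** *There are $N$ and positive constants $\tau,\eta_0,c,C$ such that the following holds whenever $\eta\le\eta_0$ and $a$ is supported on $[0,\tau]$, with $q=\int a$:*

1. *$|g_a-g_0|\le Cq$ on $[0,\infty)$, and $g_a\le g_0-cq$ on $[0,\tau]$;*
2. *$g_0'+3Lq\le g_a'\le g_0'+Cq$ almost everywhere on $[0,\tau]$.*

*Proof.* Write $\varphi_u(t)=e^{-(u-t)}\gamma(t)-d_u(t)$. For fixed $N$ and small $\tau$, we have $q\le\tau$, so (3) is solved by its Neumann series. This gives $|d_u(t)|\le Cqe^{-u}$, and hence the first bound in part 1.

For $t\le\tau\le u$, equation (3) further gives
$$d_u(t)=q\gamma(0)e^{-u}\big(N+O(1)\big),\qquad \partial_td_u(t)=-q\gamma(0)e^{-u}\big(\kappa N+O(1)\big).$$
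Here $O(1)$ is bounded independently of $N$, provided $\tau$ and $\eta_0$ are small enough given $N$. On the same range, both $e^{-(u-t)}\gamma(t)$ and its $t$-derivative equal $\gamma(0)e^{-u}(1+O(\tau+\eta))$. Values $u\in[t,\tau]$ contribute to the integrals below at most $q\tau$ times a constant depending on $N$. Therefore, on $[0,\tau]$,
$$g_a(t)-g_0(t)=-\frac{2\gamma(0)^2q}{2+r}\big(N+O(1)\big).$$
For large $N$ this proves the rest of part 1.

Next,
$$g_a'(t)=rg_a(t)-\varphi_t(t)^2+2\int_t^\infty e^{-r(u-t)}\varphi_u(t)\,\partial_t\varphi_u(t)\,du .$$
For large $N$ and small $\tau$, the functions $k$ and $\varphi$ are positive when their arguments lie in $[0,\tau]$. So (3) implies $0<\varphi_t(t)\le\gamma(t)$ there. Subtracting the same formula for the zero path, we obtain
$$g_a'(t)-g_0'(t)\ge\frac{2\gamma(0)^2q}{2+r}\big((\kappa-1-r)N+O(1)\big).$$
Since $\kappa>1+r$, the right side is at least $3Lq$ for large $N$. The upper bound in part 2 holds because, for fixed $N$, each term differs from its value at the zero path by $O(q)$. ∎

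### F.4 The Two Prices

Let $\lambda=g_0(0)-\varepsilon$ with $\varepsilon>0$ small. By weak compactness, $N_\lambda$ has a maximizer $a$ among paths supported on $[0,\tau]$. It satisfies (4) on that interval.

Its total attention $q$ is positive, since $g_0>\lambda$ near 0. Where $a$ is positive we have $\lambda\le g_a\le g_0(0)-cq$, so
$$q\le\varepsilon/c. \tag{6}$$
For small $\varepsilon$, part 1 of Lemma 2 now gives $g_a<\lambda$ on $[\tau,\infty)$. Thus (4) holds everywhere, and $a$ is optimal among all paths.

We also need a lower bound on $q$. If $q<\varepsilon/(2C)$, then (5) and Lemma 2 imply $g_a>\lambda$ on $[0,\min\{\tau,\varepsilon/(4L)\})$, and $a=1$ on that interval. In every case, therefore,
$$q\ge q_0:=\min\Big\{\frac\varepsilon{2C},\ \frac\varepsilon{4L},\ \tau\Big\}.$$

**Low price.** Fix $\varepsilon$ small enough for the above argument and for $2\varepsilon/c\le\tau$. Then fix $0<\eta\le\min\{\eta_0,q_0\}$, and set $\lambda_1=g_0(0)-\varepsilon$. By (5) and Lemma 2,
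$$g_a'(t)\ge-L(\eta+t)+3Lq\ge L(2q-t)>0\qquad\text{for almost all }t\in(0,2q).$$
If $g_a(0)\ge\lambda_1$, then (4) would force $a=1$ on $(0,2q)$. This contradicts $\int a=q$. Hence $g_a(0)<\lambda_1$.

**High price.** Keep the same prior, and set $\lambda_2=g_0(0)-\varepsilon'$ with $0<\varepsilon'<\min\{\varepsilon,\ cc_0\eta/C\}$. For the corresponding optimal path, (5), (6) and Lemma 2 give
$$g_a'\le-c_0\eta+C\varepsilon'/c<0\qquad\text{almost everywhere on }[0,\tau].$$
Since $q>0$, we have $g_a\ge\lambda_2$ at some positive time in $[0,\tau]$. Hence $g_a(0)>\lambda_2$.

By continuity, both strict inequalities persist on an interval $[0,t_0]$. Condition (4) then gives the proposition. ∎

## References

Akbarzadeh, N. and A. Mahajan (2022): "Conditions for Indexability of Restless Bandits and an $O(K^3)$ Algorithm to Compute Whittle Index," *Advances in Applied Probability*, 54.

Bar-Shalom, Y., X. R. Li, and T. Kirubarajan (2001): *Estimation with Applications to Tracking and Navigation*, New York: Wiley.

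Dance, C. R. and T. Silander (2015): "When Are Kalman-Filter Restless Bandits Indexable?" *Advances in Neural Information Processing Systems*, 28.

Dance, C. R. and T. Silander (2019): "Optimal Policies for Observing Time Series and Related Restless Bandit Problems," *Journal of Machine Learning Research*, 20(35), 1–93.

Das, A. and D. Kempe (2008): "Algorithms for Subset Selection in Linear Regression," *Proceedings of the 40th ACM Symposium on Theory of Computing*.

Hao, Y., Z. Wang, J. Niño-Mora, J. Fu, M. Yang, and Q. Pan (2023): "Non-myopic Beam Scheduling for Multiple Smart Target Tracking in Phased Array Radar Network," arXiv:2312.07858.

Jawaid, S. T. and S. L. Smith (2015): "Submodularity and Greedy Algorithms in Sensor Scheduling for Linear Dynamical Systems," *Automatica*, 61.

La Scala, B. F. and B. Moran (2006): "Optimal Target Tracking with Restless Bandits," *Digital Signal Processing*, 16.

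Le Ny, J., E. Feron, and M. A. Dahleh (2011): "Scheduling Continuous-Time Kalman Filters," *IEEE Transactions on Automatic Control*, 56.

Liang, A., X. Mu, and V. Syrgkanis (2022): "Dynamically Aggregating Diverse Information," *Econometrica*, 90.

Niño-Mora, J. (2020): "A Verification Theorem for Threshold-Indexability of Real-State Discounted Restless Bandits," *Mathematics of Operations Research*, 45.

Whittle, P. (1988): "Restless Bandits: Activity Allocation in a Changing World," *Journal of Applied Probability*, 25A, 287–298.
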